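\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, hyperref}

\title{EL-labelings for subword complexes from the Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathrm{Q}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pl}{\mathsf{p}}
\newcommand{\nl}{\mathsf{n}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\reach}{\dashrightarrow}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of V.~Pilaud and C.~Stump on EL-labelings of increasing flip graphs of subword complexes.
We compare facets through the Bruhat order on their prefix products, and conclude by a single induction on the word, with no root system and no reduction to dihedral groups.
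The argument applies to all Coxeter groups, finite or not, and shows that this comparison decides whether two facets are joined by increasing flips.
We also point out that, for the negative labeling, the lexicographic condition must in general be read backwards or with a tie-breaking rule, and we prove it in both forms.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

A.~Knutson and E.~Miller~\cite{KnutsonMiller} organized the reduced expressions of an element of a Coxeter group inside a given word into a simplicial complex, the subword complex.
Two adjacent facets of this complex differ by a flip, which trades one position of the word for another, and the flips which trade a position for a larger one form an acyclic directed graph.

Following the construction of a spanning tree of this graph by V.~Pilaud~\cite{Pilaud}, V.~Pilaud and C.~Stump~\cite{PilaudStump} labeled each flip either by the position it removes (the positive labeling) or by the position it adds (the negative labeling).
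Their main theorem asserts that these are EL-labelings when the group is finite, and they deduce from it spanning trees, an enumeration algorithm, and M\"obius functions.
The difficulty lies in the existence of rising paths.
They obtain it by rewriting an arbitrary path two flips at a time, which requires the root function of a facet, a theorem restricting subword complexes to parabolic subsystems, and an inspection of the dihedral case~\cite[Propositions~3.9 and~3.11, Lemma~4.4]{PilaudStump}.
We know of no other proof in this generality.
For Cambrian semilattices, a related but different EL-labeling is due to M.~Kallipoliti and H.~M\"uhle~\cite{KallipolitiMuhle}.

In this paper, we prove the theorem without these tools and without rewriting paths.
From a path between two facets, we only retain that each prefix product of the first facet lies below the corresponding prefix product of the second in Bruhat order.
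These inequalities survive the deletion of the first letter of the word.
One induction then gives at once the existence, the uniqueness and the lexicographic minimality of the rising path (Proposition~\ref{prop:rising}).
The only results that we quote are the exchange property and the subword property, so the group may be infinite.

The ingredients are not new.
The decomposition along the first letter comes from~\cite{KnutsonMiller}.
It is used in~\cite{Pilaud, PilaudStump} to describe spanning trees, and D.~Jahn and C.~Stump~\cite{JahnStump} combine it with the lifting property of the Bruhat order in their work on brick polyhedra.
The termwise comparison of prefix products appears in the study of Deodhar cells by O.~Dudas~\cite[Section~2]{Dudas}, and it is the path dominance order of B.~Elias and G.~Williamson~\cite[Section~2.4]{EliasWilliamson}.
Our contribution is to take this comparison as the induction hypothesis.
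It follows that, on facets, this order is generated by increasing flips (Corollary~\ref{coro:order}), a statement for which we know no earlier reference.

One point in the original statement needs a correction.
The negative labeling is treated in~\cite{PilaudStump} by reversing the word, which yields the lexicographic condition for paths read backwards.
We prove the theorem in this form in Section~\ref{sec:main}.
For paths read forwards, the condition can fail.
We show in Section~\ref{sec:negative} that it always holds once ties are broken by the positive labeling, and that it holds as stated when the graph is a Hasse diagram.
The applications given in~\cite{PilaudStump} are not affected.


\section{Edge labelings of directed graphs}
\label{sec:labelings}

We use the version for graphs, given in~\cite{PilaudStump}, of the EL-labelings of A.~Bj\"orner and M.~Wachs~\cite{Bjorner, BjornerWachs}.
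Consider a finite directed graph~$G$ with no directed cycle.
All paths are directed, and~$u \reach v$ means that some path, possibly with no edge, leads from~$u$ to~$v$.

Let~$\lambda$ be a map from the edges of~$G$ to a totally ordered set.
Reading~$\lambda$ along a path produces its \defn{$\lambda$-word}, and the path is \defn{$\lambda$-rising} when this word increases strictly.
Words are compared lexicographically, a word being larger than its proper prefixes.
We call~$\lambda$ an \defn{EL-labeling} if, whenever~$u \reach v$,
\begin{enumerate}[(i)]
\item exactly one path from~$u$ to~$v$ is $\lambda$-rising, and
\item every other path from~$u$ to~$v$ has a larger $\lambda$-word.
\end{enumerate}
We call an integer labeling~$\lambda$ a \defn{backward EL-labeling} if~$-\lambda$ is an EL-labeling of the graph obtained by reversing all edges of~$G$.
Reversing both the edges and the signs preserves rising paths.
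Condition~(i) is thus the same for both notions, and only the comparison in~(ii) changes.


\section{Bruhat order and subword complexes}
\label{sec:background}

\subsection{Bruhat order}
\label{subsec:Bruhat}

Let~$(W,S)$ be any Coxeter system, with identity~$e$, length function~$\ell$, and Bruhat order~$\le$.
We rely on two textbook properties.

\begin{description}
\item[Exchange property] Let~$s \in S$ and~$w \in W$ with~$\ell(sw) < \ell(w)$. Each reduced expression of~$w$ has exactly one letter whose deletion leaves an expression of~$sw$ \cite[Corollary~1.4.4]{BjornerBrenti}.
\item[Subword property] Fix any reduced expression of~$v \in W$. Then~$u \le v$ if and only if one of its subwords is a reduced expression of~$u$ \cite[Theorem~2.2.2]{BjornerBrenti}.
\end{description}

For~$s \in S$ and~$w \in W$, the lengths of~$w$ and~$sw$ differ by one, and we let~$\delta_s(w)$ be the shorter of these two elements.
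Thus~$\delta_s(w) = \delta_s(sw)$ is below both~$w$ and~$sw$.
The next lemma is a form of the classical lifting property.

\begin{lemma}
\label{lem:lifting}
If~$u \le v$, then~$\delta_s(u) \le \delta_s(v)$.
\end{lemma}

\begin{proof}
It suffices to see that~$u \le \delta_s(v)$ or~$su \le \delta_s(v)$.
This is clear if~$\delta_s(v) = v$.
Otherwise, the letter~$s$ followed by a reduced expression of~$\delta_s(v)$ is a reduced expression of~$v$, so it contains a reduced expression of~$u$.
We get~$su \le \delta_s(v)$ if this subword uses the first letter, and~$u \le \delta_s(v)$ if it does not.
\end{proof}

\subsection{Facets and increasing flips}
\label{subsec:flips}

Fix a word~$\Q = q_1 \cdots q_m$ on~$S$ and an element~$\rho \in W$, and write~$[k] := \{1, \dots, k\}$.
A set~$I \subseteq [m]$ is a \defn{facet} of the \defn{subword complex}~$\SC(\Q,\rho)$ when the letters of~$\Q$ at the positions outside~$I$ form a reduced expression of~$\rho$.

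Suppose that~$I$ and~$J = (I \ssm \{i\}) \cup \{j\}$ are facets, where~$i \in I$, $j \notin I$ and~$i < j$.
We then say that~$I \to J$ is an \defn{increasing flip}, which \defn{removes}~$i$ and \defn{adds}~$j$.
Its \defn{positive} and \defn{negative labels} are
\[
\pl(I \to J) := i \qquad \text{and} \qquad \nl(I \to J) := j.
\]
The facets and the increasing flips form the \defn{increasing flip graph}~$\cG(\Q,\rho)$.
It has no directed cycle, since the sum of the positions of a facet grows along each edge.

\begin{example}
\label{exm:pentagon}
Let~$W = \mathfrak{S}_3$ with generators~$s$ and~$t$, let~$\Q = ststs$ and~$\rho = sts = tst$.
We abbreviate~$\{1,2\}$ to~$12$, and so on.
The graph~$\cG(\Q,\rho)$ is the pentagon formed by the two paths
\[
12 \xrightarrow{\;1\;} 23 \xrightarrow{\;2\;} 34 \xrightarrow{\;3\;} 45
\qquad \text{and} \qquad
12 \xrightarrow{\;2\;} 15 \xrightarrow{\;1\;} 45,
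\]
shown with their positive labels.
Their $\nl$-words are~$(3,4,5)$ and~$(5,4)$.
\end{example}


\section{EL-labelings from prefix products}
\label{sec:main}

This section proves the following statement.
For finite~$W$, it is~\cite[Theorem~4.2]{PilaudStump}, with the reading direction for~$\nl$ made explicit (see Section~\ref{sec:negative} for the other direction).

\begin{theorem}
\label{thm:main}
For any Coxeter system~$(W,S)$, any word~$\Q$ on~$S$ and any~$\rho \in W$,
\begin{enumerate}[(1)]
\item the positive labeling~$\pl$ is an EL-labeling of~$\cG(\Q,\rho)$;
\item the negative labeling~$\nl$ is a backward EL-labeling of~$\cG(\Q,\rho)$.
\end{enumerate}
\end{theorem}

We first give a necessary condition for the existence of a path between two facets, and then build the rising path from this condition alone.

\subsection{Prefix products}
\label{subsec:prefix}

For a facet~$I$ and~$k \in [m]$, the \defn{prefix product}~$\pi_k(I)$ is the product, from left to right, of the letters~$q_x$ with~$x \in [k] \ssm I$.
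This expression is reduced, being a prefix of a reduced expression of~$\rho$.
For two facets~$I$ and~$J$, we set
\[
I \preceq J \quad \iff \quad \pi_k(I) \le \pi_k(J) \text{ for all } k \in [m].
\]

\begin{lemma}
\label{lem:necessary}
If~$I \reach J$, then~$I \preceq J$.
\end{lemma}

\begin{proof}
By transitivity, it is enough to treat one increasing flip~$I \to J$, adding a position~$j$.
For~$k < j$, we have~$[k] \ssm I \subseteq [k] \ssm J$, so~$\pi_k(I) \le \pi_k(J)$ by the subword property.
For~$k \ge j$, the two expressions of~$\rho$ use the same letters after position~$k$, so~$\pi_k(I) = \pi_k(J)$.
\end{proof}

\subsection{Rising paths}
\label{subsec:rising}

We now turn to the converse.

\begin{proposition}
\label{prop:rising}
If~$I \preceq J$, then exactly one path from~$I$ to~$J$ is $\pl$-rising, and every other path from~$I$ to~$J$ has a larger $\pl$-word.
\end{proposition}

\begin{proof}
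We use induction on~$m$, the case~$m = 0$ being trivial.
Let~$s := q_1$, and let~$\Q' := q_2 \cdots q_m$, whose positions we keep numbering from~$2$ to~$m$.
Note that no increasing flip adds the position~$1$.

\medskip\noindent
\emph{Case 1: $1 \in J$.}
Then~$\pi_1(I) \le \pi_1(J) = e$, so~$1 \in I$.
Moreover, all facets on a path to~$J$ contain~$1$.
Erasing~$1$ identifies the facets containing~$1$ with the facets of~$\SC(\Q',\rho)$, and preserves flips, labels and prefix products.
We conclude by induction.

\medskip\noindent
In the remaining cases~$1 \notin J$, so that~$\ell(s\rho) < \ell(\rho)$.
The facets~$K$ avoiding~$1$ are then exactly the facets of~$\SC(\Q',s\rho)$, and the paths starting at such a facet are the same in~$\cG(\Q,\rho)$ and in~$\cG(\Q',s\rho)$.
As the reduced expression defining~$\pi_k(K)$ begins with~$s$, the prefix products of~$K$ in~$\SC(\Q',s\rho)$ are
\begin{equation}
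\label{eq:prefix}
s\,\pi_k(K) = \delta_s(\pi_k(K)), \qquad 2 \le k \le m.
\end{equation}

\medskip\noindent
\emph{Case 2: $1 \notin J$ and~$1 \notin I$.}
By~\eqref{eq:prefix} and Lemma~\ref{lem:lifting}, we still have~$I \preceq J$ in~$\SC(\Q',s\rho)$.
We conclude by induction.

\medskip\noindent
\emph{Case 3: $1 \notin J$ and~$1 \in I$.}
By the exchange property, there is exactly one~$j \notin I$ such that~$I' := (I \ssm \{1\}) \cup \{j\}$ is a facet.
In other words, $I \to I'$ is the only edge leaving~$I$ with positive label~$1$.
We have~$\pi_k(I') = s\,\pi_k(I)$ for~$k < j$ and~$\pi_k(I') = \pi_k(I)$ for~$k \ge j$.
For all~$k$, Lemma~\ref{lem:lifting} thus gives
\[
\delta_s(\pi_k(I')) = \delta_s(\pi_k(I)) \le \delta_s(\pi_k(J)).
\]
By~\eqref{eq:prefix}, this says that~$I' \preceq J$ in~$\SC(\Q',s\rho)$.
By induction, there is a unique $\pl$-rising path from~$I'$ to~$J$, and all other paths from~$I'$ to~$J$ have larger $\pl$-words.
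Its labels exceed~$1$.
Placing~$I \to I'$ in front of it, we get a path~$\gamma$ which is the only rising one, and the smallest one, among the paths from~$I$ to~$J$ whose first label is~$1$.
A path from~$I$ to~$J$ with another first label has a larger $\pl$-word than~$\gamma$, and is not rising since it must remove~$1$ later.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:necessary} and Proposition~\ref{prop:rising} give~(1).
For~(2), the map $I \mapsto \bar I := \{m+1-i \mid i \in I\}$ is a bijection from the facets of~$\SC(\Q,\rho)$ to those of~$\SC(q_m \cdots q_1, \rho^{-1})$.
Moreover, $I \to J$ is an increasing flip if and only if~$\bar J \to \bar I$ is one, and then~$\pl(\bar J \to \bar I) = m+1-\nl(I \to J)$.
Hence~(2) is~(1) for the reversed word.
\end{proof}

Lemma~\ref{lem:necessary} and Proposition~\ref{prop:rising} also describe the transitive closure of~$\cG(\Q,\rho)$.

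\begin{corollary}
\label{coro:order}
A sequence of increasing flips leads from a facet~$I$ to a facet~$J$ if and only if~$\pi_k(I) \le \pi_k(J)$ in Bruhat order for all~$k \in [m]$.
\end{corollary}

\begin{example}
The facets of Example~\ref{exm:pentagon} have the following prefix products.
\[
\begin{array}{c|ccccc}
   & \pi_1 & \pi_2 & \pi_3 & \pi_4 & \pi_5 \\
\hline
12 & e & e  & s   & st  & sts \\
23 & s & s  & s   & st  & sts \\
34 & s & st & st  & st  & sts \\
15 & e & t  & ts  & sts & sts \\
45 & s & st & sts & sts & sts
\end{array}
\]
The column~$\pi_3$ shows that no path joins~$15$ and~$34$, in either direction.
For~$I = 12$ and~$J = 45$, we are in Case~3 with~$I' = 23$.
The map~$\delta_s$ sends the rows of both~$I$ and~$I'$ to~$(e,e,e,t,ts)$, which is termwise below the image~$(e,t,ts,ts,ts)$ of the row of~$J$.
\end{example}


\section{Further properties of the negative labeling}
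\label{sec:negative}

By Theorem~\ref{thm:main}, there is a unique $\nl$-rising path from~$I$ to~$J$ whenever~$I \reach J$.
Taken literally, \cite[Theorem~4.2]{PilaudStump} also claims that its $\nl$-word, read forwards, is the smallest.
This is not always true.

\begin{example}
\label{exm:counterexample}
In~$\mathfrak{S}_3$, let~$\Q = ssstt$ and~$\rho = st$.
A facet omits one of the positions~$1,2,3$ and one of the positions~$4,5$.
Here are two paths from~$124$ to~$235$, with their negative labels:
\[
124 \xrightarrow{\;3\;} 234 \xrightarrow{\;5\;} 235
\qquad \text{and} \qquad
124 \xrightarrow{\;3\;} 134 \xrightarrow{\;2\;} 234 \xrightarrow{\;5\;} 235.
\]
The first one is $\nl$-rising, but the second one has a smaller $\nl$-word.
\end{example}

In this example, two edges leave the same facet with the same negative label.
Such ties are the only obstruction.
To break them, we label each edge by the pair~$\nu := (\nl,\pl)$ and order pairs lexicographically.

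\begin{proposition}
\label{prop:negative}
The labeling~$\nu$ is an EL-labeling of~$\cG(\Q,\rho)$, with the same rising paths as~$\nl$.
If~$\cG(\Q,\rho)$ is the Hasse diagram of a poset, then~$\nl$ itself is an EL-labeling.
\end{proposition}

\begin{proof}
Two consecutive edges~$A \to B \to C$ have distinct negative labels, as the first label belongs to~$B$ and the second does not.
Hence~$\nu$ and~$\nl$ have the same rising paths, and~$\nu$ satisfies condition~(i) by Theorem~\ref{thm:main}\,(2).
Since a path is determined by its first facet and its $\nu$-word, condition~(ii) will follow if we show that the path~$\gamma$ from~$I$ to~$J$ with the smallest $\nu$-word is rising.

We use an observation made in~\cite{PilaudStump}.
Along a path from~$A$ to~$C \ne A$, all flips are increasing, so the largest added position is never removed, and the smallest removed position is never added.
The former therefore lies in~$C \ssm A$, and the latter in~$A \ssm C$.

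Suppose that~$\gamma$ contains edges~$A \to B \to C$ with $\nu$-labels~$(j,i)$ and~$(j',i')$, where~$j > j'$.
Let~$\gamma'$ be the $\nl$-rising path from~$A$ to~$C$.
As~$C \ssm A \subseteq \{j,j'\}$, all negative labels of~$\gamma'$ are at most~$j$.
If~$\gamma'$ has two edges or more, its first negative label is thus smaller than~$j$.
If~$\gamma'$ is a single edge, its positive label is the only element of~$A \ssm C$, namely~$\min(i,i') \le i$, and its $\nu$-label is not~$(j,i)$ since~$C \ne B$.
In both cases, the first $\nu$-label of~$\gamma'$ is smaller than~$(j,i)$.
Substituting~$\gamma'$ for~$A \to B \to C$ contradicts the choice of~$\gamma$.
So~$\nu$ is an EL-labeling.

Finally, if two distinct edges~$A \to B$ and~$A \to B'$ add the same position, then~$B$ and~$B'$ differ by a flip, and the graph contains a triangle.
This cannot happen in a Hasse diagram.
There, two distinct paths from~$I$ to~$J$ thus part along edges with distinct negative labels, so their $\nl$-words compare in the same way as their $\nu$-words.
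\end{proof}


\end{document}
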